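\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\dsp}{\displaystyle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\jv}{\langle v\rangle}

\numberwithin{equation}{section}

\begin{document}
\title{A Vlasov-Poisson plasma with infinite charge and gaussian
velocities in a magnetic mirror:\\ a short proof of existence, uniqueness and confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Caprino, Cavallaro and
Marchioro on the global evolution of a positive plasma with infinite charge and
gaussian velocities, kept in a cylinder by a singular magnetic field. The proof
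allows the charge to decay along the axis with any exponent $\alpha>0$, in place
of $\alpha>5/9$.
\end{abstract}

\section{Introduction}

Consider a cloud of positive charges spread along an infinite cylinder. The
charges repel each other by the Coulomb force, and a magnetic field parallel to
the axis, which blows up at the wall, turns them back when they approach the
boundary. The total charge may be infinite and the velocities have a gaussian
tail. The question is whether the Vlasov-Poisson equation determines a unique
evolution on every interval $[0,T]$, and whether the particles stay away from
the wall.

Caprino, Cavallaro and Marchioro treated bounded velocities in \cite{CCM1}
(finite charge), \cite{CCM2} (infinite charge, Yukawa interaction) and
\cite{Rem} (infinite charge, Coulomb interaction). In \cite{CCM} they reached
gaussian velocities, assuming that the $i$-th unit slab of the cylinder carries
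a charge $O(|i|^{-\alpha})$ with $\alpha>5/9$. Their proof starts from the
solutions of \cite{Rem} with initial speeds below $N$ and lets $N\to\infty$. For
the limit they need the time integral of the electric field along a trajectory
to be $O(N^\gamma)$ with $\gamma<2/3$. This bound takes five auxiliary
exponents, a double decomposition of the velocity space and an induction over
growing time scales. Their later work on other geometries
\cite{CCM18,Shield,Species} follows the same scheme.

Several ingredients of our proof are known. Integrating the field along a
trajectory over short times is the method of Pfaffelmoser \cite{Pf} and
Schaeffer \cite{S}; see also \cite{G,Pal}. Its adaptation to the mirror, based on
the axial velocity, is due to Caprino, Cavallaro and Marchioro, as is the
identity that gives confinement. The radius (\ref{ell}) below is of Schaeffer's
type, and is a continuous form of the radii $l_{h,k}$ of \cite{CCM}. The local
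energy and the symmetrization of its derivative come from \cite{CCMP,CCM2,Rem}.
Weighting positions and velocities differently in a stability estimate is an idea
found in \cite{I}, and in \cite{BGIJ} with a magnetic field; it reflects the second
order structure of the equations, also exploited in \cite{CCM,Miot}.

The simplification comes from truncating the force instead of the initial datum.
We cap the electric field at the value $N^4$. Then the particles with initial
speed above $N$ create a bounded field, whatever their motion. For the other
particles we show that, if the time integral of the field is at most $1$ on
intervals of length $T/N$, then it is at most $1/2$. It follows that for one
large $N$ the cap is never reached. No limit $N\to\infty$ is taken, so the
threshold $2/3$ disappears, and a single time scale is enough. We use no previous
existence theorem or estimate for the Vlasov-Poisson equation.

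The plan of the paper follows the statement of the theorem.

\section{The equation and the main result}

For $x\in\R^3$ let $r=\sqrt{x_2^2+x_3^2}$. Given $0<\bar A<A$ and $\theta>2$, put
\begin{equation}
D=\{r<A\},\qquad D_0=\{r<\bar A\},\qquad
B(x)=\big((A^2-r^2)^{-\theta},0,0\big)\quad (x\in D).
\end{equation}
With $K(z)=z/|z|^3$, the equation for the phase-space density $f$ is
\begin{equation}\label{Eq}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+(E+v\wedge B)\cdot\nabla_v f=0,\qquad f(x,v,0)=f_0(x,v),\\[2pt]
\dsp E(x,t)=\int_D K(x-y)\rho(y,t)\,dy,\qquad \rho(x,t)=\int_{\R^3}f(x,v,t)\,dv.
\end{cases}
\end{equation}
As in \cite{CCM}, we solve it in characteristic form:
\begin{equation}\label{ch}
\begin{cases}
\dot X(t)=V(t),\qquad \dot V(t)=E(X(t),t)+V(t)\wedge B(X(t)),\\
(X(0),V(0))=(x,v),\qquad f(X(t),V(t),t)=f_0(x,v).
\end{cases}
\end{equation}
Here $X(t)$ takes values in the domain $D$ of $B$, the differential equations are
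understood in integral form, and $f$ is a measurable function which vanishes at
the points not reached from $D_0\times\R^3$.

\begin{theorem}\label{main}
Let $T,\alpha,\lambda,C_0,C_1$ be positive. Let $f_0$ be measurable and supported
on $D_0\times\R^3$, with
\begin{equation}\label{G}
0\le f_0(x,v)\le C_0e^{-\lambda|v|^2},
\end{equation}
\begin{equation}\label{ass}
\int_{i\le x_1\le i+1}\rho(x,0)\,dx\le \frac{C_1}{|i|^\alpha},
\qquad i\in\mathbb Z\setminus\{0\}.
\end{equation}
Then (\ref{ch}) has a solution on $[0,T]$, and
$\sup_{0\le t\le T}\sqrt{X_2(t)^2+X_3(t)^2}<A$ for every
$(x,v)\in D_0\times\R^3$. For some positive $C_2,\bar\lambda,C_3$ and all
$t\in[0,T]$,
\begin{equation}\label{dect}
0\le f(x,v,t)\le C_2e^{-\bar\lambda|v|^2},
\end{equation}
\begin{equation}\label{asst}
\int_{i\le x_1\le i+1}\rho(x,t)\,dx\le C_3\frac{\log(1+|i|)}{|i|^\alpha},
\qquad i\in\mathbb Z\setminus\{0\}.
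\end{equation}
No other solution satisfies a bound of the form (\ref{dect}).
\end{theorem}

\begin{remark}
Theorem 1 of \cite{CCM} is the case $\alpha>5/9$, with uniqueness among the
solutions that satisfy both (\ref{dect}) and (\ref{asst}). Data with no spatial
decay ($\alpha=0$) are not covered here.
\end{remark}

In 3.1 we define the dynamics with capped field and state the main estimate. In
3.2 we construct this dynamics by iteration, and in 3.3 we deduce the theorem.
The main estimate is proved in Section 5, using the bound on the local energy
obtained in Section 4. Two elementary lemmas are proved in Section 6.

We write $\jv=1+|v|$. The letter $C$ denotes positive constants depending only on
the \emph{data} $A,\bar A,\theta,T,\alpha,\lambda,C_0,C_1$. Constants that may
also depend on the numbers $M,\Lambda$ introduced below are denoted by $C_*$.

\section{The proof of the Theorem}

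\subsection{The partial dynamics}

Let $M,\Lambda\ge1$. A measurable field $F:\R^3\times[0,T]\to\R^3$ is
\emph{$(M,\Lambda)$-admissible} if, for all $x,x',t$ and all $p\ge1$,
\begin{equation}\label{adm}
|F(x,t)|\le M,\qquad |F(x,t)-F(x',t)|\le\Lambda\big(p|x-x'|+e^{-p}\big).
\end{equation}
The second condition is a convenient form of the log-Lipschitz property. The next
two lemmas are proved in Section 6.

\begin{lemma}\label{kernel}
For $\delta\ge0$ let $k_\delta(z)=\min\{|z|^{-2},\delta|z|^{-3}\}$. Then
\begin{equation}\label{K1}
|K(z)-K(z')|\le4\big(k_\delta(z)+k_\delta(z')\big)
\qquad\text{if } z,z'\ne0,\ |z-z'|\le\delta,
\end{equation}
and, for all $x\in\R^3$ and $p\ge1$,
\begin{equation}\label{K2}
\int_D\frac{dy}{|x-y|^2}\le C,\qquad
\int_Dk_\delta(x-y)\,dy\le C(p\delta+e^{-p}).
\end{equation}
In particular, a density on $D$ bounded by $S\ge1$ generates a
$(CS,CS)$-admissible field.
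\end{lemma}

\begin{lemma}\label{flow}
If $F$ is $(M,\Lambda)$-admissible, the equations
\begin{equation}\label{chF}
\dot X=V,\qquad \dot V=F(X,t)+V\wedge B(X),\qquad (X(0),V(0))=(x,v)
\end{equation}
have a unique solution on $[0,T]$ for every $(x,v)\in D\times\R^3$. The maps
$(x,v)\mapsto(X(t),V(t))$ are measure-preserving homeomorphisms of
$D\times\R^3$. For $s\le t$,
\begin{equation}\label{imp}
\max\Big\{|V_1(t)-V_1(s)|,\ \big||V(t)|-|V(s)|\big|\Big\}
\le\int_s^t|F(X(s'),s')|\,ds',
\end{equation}
and, if $x\in D_0$,
\begin{equation}\label{conf}
\big(A^2-X_2(t)^2-X_3(t)^2\big)^{1-\theta}\le C_*\jv .
\end{equation}
\end{lemma}

Transport $f_0$ by this flow. Call $f$ the resulting phase-space density, $\rho$
its spatial density, and
\begin{equation}\label{cE}
\cE[F](y,t)=\int_DK(y-x)\rho(x,t)\,dx=\int K(y-X(t))f_0(x,v)\,dx\,dv
\end{equation}
the field it generates. By (\ref{imp}), $|v|\ge(|V(t)|-MT)_+$. The change of
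variables $(x,v)\mapsto(X(t),V(t))$ therefore gives, for any measurable
$\Phi\ge0$,
\begin{equation}\label{gauss}
\int_{D\times\R^3}e^{-\frac\lambda2|v|^2}\,\Phi(X(t))\,dx\,dv
\le CM^3\int_D\Phi(y)\,dy .
\end{equation}
Let $\rho_b$ be the part of $\rho$ carried by the particles of initial speed
$|v|>b\ge0$. For these particles
$f_0\le C_0e^{-\lambda b^2/2}e^{-\lambda|v|^2/2}$, so that
\begin{equation}\label{tail}
\|\rho_b(t)\|_{L^\infty}\le CM^3e^{-\lambda b^2/2},\qquad
\|\rho(t)\|_{L^\infty}\le CM^3 .
\end{equation}

Now let $N\ge\max\{3,8T\}$ be an integer, to be chosen large in terms of the
data, and put
\[
M=N^4,\qquad \Delta=T/N,\qquad \beta=\min\{\alpha,1/2\}.
\]
Let $\Pi$ be the nearest-point projection of $\R^3$ onto the ball $\{|z|\le M\}$;
it is $1$-Lipschitz. By \emph{partial dynamics} we mean the flow (\ref{chF}) of an
admissible field $F$ such that
\begin{equation}\label{part}
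F=\Pi E,\qquad E=\cE[F].
\end{equation}
Such a field is constructed in 3.2. The initial datum is the whole of $f_0$.

A characteristic starting in $D_0\times\R^3$ is called \emph{slow} if $|v|\le N$,
and \emph{fast} otherwise. We write $\rho=\rho^-+\rho^+$ for the corresponding
parts of the density. A time $\tau\in[0,T]$ is called \emph{regular} if
\begin{equation}\label{reg}
\int_I|F(X(s),s)|\,ds\le1
\end{equation}
for every slow characteristic and every interval $I\subset[0,\tau]$ of length at
most $\Delta$.

Suppose that $\tau$ is regular. Since $N$ such intervals cover $[0,\tau]$,
(\ref{imp}) gives
\begin{equation}\label{2N}
|V(t)|\le2N\qquad\text{for slow characteristics and } t\le\tau .
\end{equation}
By $f\le C_0$ and (\ref{tail}) we then have, for $t\le\tau$,
\begin{equation}\label{rhopm}
\|\rho^-(t)\|_{L^\infty}\le CN^3,\qquad
\|\rho^+(t)\|_{L^\infty}\le CN^{12}e^{-\lambda N^2/2}\le C .
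\end{equation}
Hence $|E|\le CN^3$ by (\ref{K2}). We take $N$ so large that this is less than
$M$. Thus
\begin{equation}\label{FE}
F=E\quad\text{on }\R^3\times[0,\tau]\text{ whenever $\tau$ is regular.}
\end{equation}

The main estimate, proved in Section 5, says that (\ref{reg}) improves itself.

\begin{proposition}\label{field}
Let $\tau$ be regular. For every slow characteristic and every interval
$I\subset[0,\tau]$ of length at most $\Delta$,
\[
\int_I|E(X(s),s)|\,ds\le C_4N^{-\beta/3}\log^2N,
\]
where $C_4$ depends only on the data.
\end{proposition}

\subsection{Construction of the partial dynamics}

One inequality gives both existence and uniqueness. For $p\ge1$ put
\[
\|F\|_{(p)}=\sup_{x,t}e^{-\frac{pt}{2T}}|F(x,t)|,
\qquad\text{so that}\qquad \|F\|_{(p)}\le\sup|F|\le e^{p/2}\|F\|_{(p)}.
\]

\begin{proposition}\label{stab}
For any $M,\Lambda\ge1$ there is $p_0$ such that, for all
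$(M,\Lambda)$-admissible fields $F,\tilde F$ and all $p\ge p_0$,
\begin{equation}\label{contr}
\|\cE[F]-\cE[\tilde F]\|_{(p)}\le\tfrac12\|F-\tilde F\|_{(p)}+C_*e^{-p}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(X,V)$ and $(\tilde X,\tilde V)$ be the characteristics of the two fields
issuing from $(x,v)\in D_0\times\R^3$. Put $\nu=\theta/(\theta-1)$, and note that
$\nu<2$ because $\theta>2$. Both speeds are at most $C_*\jv$. Both positions lie
in the convex cylinder defined by (\ref{conf}), on which $|B|\le C_*\jv^\nu$ and
$|\nabla B|\le C_*\jv^{2\nu-1}$. Setting
$\eta=\|F-\tilde F\|_{(p)}+\Lambda e^{-p}$, we obtain
\[
\Big|\frac{d}{dt}(V-\tilde V)\Big|\le C_*\big(p+\jv^{2\nu}\big)|X-\tilde X|
+C_*\jv^\nu|V-\tilde V|+\eta\,e^{\frac{pt}{2T}} .
\]
With $\omega=\sqrt p+\jv^\nu$, the function
$\sigma=\omega|X-\tilde X|+|V-\tilde V|$ therefore satisfies
\[
\dot\sigma\le c\,\omega\sigma+\eta\,e^{\frac{pt}{2T}},\qquad\sigma(0)=0,
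\]
where $c$ depends only on the data, $M$ and $\Lambda$. If $p$ is so large that
$c\sqrt p\le p/(4T)$, Gronwall's lemma gives
\[
|X(t)-\tilde X(t)|\le\frac{\sigma(t)}{\sqrt p}\le e^{cT\jv^\nu}\delta,
\qquad \delta=4Tp^{-3/2}\,\eta\,e^{\frac{pt}{2T}} .
\]
We insert this in (\ref{cE}) and use (\ref{K1}), together with
$k_{q\delta}\le qk_\delta$ for $q\ge1$. Since $\nu<2$, we have
$e^{cT\jv^\nu}f_0\le C_*e^{-\lambda|v|^2/2}$. By (\ref{gauss}) and (\ref{K2}),
\begin{equation}\label{diff}
\begin{split}
|\cE[F]-\cE[\tilde F]|(y,t)
&\le4\int e^{cT\jv^\nu}f_0\,
\big[k_\delta(y-X(t))+k_\delta(y-\tilde X(t))\big]\,dx\,dv\\
&\le C_*(p\delta+e^{-p}).
\end{split}
\end{equation}
The left side of (\ref{contr}) is thus at most $C_*(p^{-1/2}\eta+e^{-p})$, which
proves the claim for large $p$.
\end{proof}

Define $F_0=0$ and $F_{n+1}=\Pi\cE[F_n]$. By (\ref{tail}) and Lemma
\ref{kernel}, all these fields are $(M,CM^3)$-admissible. Iterating
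(\ref{contr}) we get $\|F_{n+j}-F_n\|_{(p)}\le2^{-n}M+C_*e^{-p}$ for all $n,j$,
whence
\[
\sup|F_{n+j}-F_n|\le2^{-n}Me^{p/2}+C_*e^{-p/2}.
\]
Taking first $p$ and then $n$ large, we see that $F_n$ converges uniformly. The
limit $F$ is admissible with the same constants. Applying (\ref{contr}) to
$F_n,F$ and letting $n\to\infty$ gives $\sup|F-\Pi\cE[F]|\le C_*e^{-p/2}$ for all
large $p$. So $F$ solves (\ref{part}).

\subsection{Conclusion of the proof}

\emph{Existence and confinement.} Fix $N$ so large that, in addition,
$C_4N^{-\beta/3}\log^2N\le1/2$. The time $0$ is regular. If $\tau$ is regular,
then by (\ref{FE}) and Proposition \ref{field} the integrals in (\ref{reg}) are at
most $1/2$. As $|F|\le M$, the time $\min\{T,\tau+1/(2M)\}$ is regular too. After
finitely many steps we find that $T$ is regular. By (\ref{FE}) the partial
dynamics solves (\ref{ch}) on $[0,T]$, and (\ref{conf}) is the confinement.

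The characteristics are in fact $C^1$. Indeed $|X(t)-X(s)|\le C_*\jv|t-s|$, so
the computation (\ref{diff}) gives $|E(y,t)-E(y,s)|\le C_*(p|t-s|+e^{-p})$ for all
$p\ge1$, and $E$ is continuous.

\medskip\noindent
\emph{Decay.} By (\ref{imp}), $|V(t)|^2\le2|v|^2+2M^2T^2$. This gives
(\ref{dect}) with $\bar\lambda=\lambda/2$.

Since $\rho$ is bounded, it suffices to prove (\ref{asst}) for large $|i|$. Let
$b=\sqrt{(2\alpha/\lambda)\log|i|}$. By (\ref{tail}), the particles with $|v|>b$
bring to the slab $\{i\le x_1\le i+1\}$ a charge at most $C_*|i|^{-\alpha}$. The
other particles in the slab started within distance $T(b+MT)$ of it, and this
distance is less than $|i|/2$ for large $|i|$. By (\ref{ass}) their charge is at
most $C_*(1+b)|i|^{-\alpha}$. This proves (\ref{asst}).

\medskip\noindent
\emph{Uniqueness.} Two solutions satisfying (\ref{dect}) have bounded spatial
densities. By Lemma \ref{kernel} their fields $E,\tilde E$ are admissible, with
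some common constants. By Lemma \ref{flow} each field determines its
characteristics, so $E=\cE[E]$ and $\tilde E=\cE[\tilde E]$. Now (\ref{contr})
gives $\sup|E-\tilde E|\le C_*e^{-p/2}$ for all large $p$. Hence the fields
coincide, and so do the solutions. \qed

\section{The local energy}

In this section and the next, $\tau>0$ is a regular time for the partial
dynamics, all times lie in $[0,\tau]$, and $(X,V)$, $(Y,U)$ are slow
characteristics. By (\ref{FE}) they are driven by the field $E$. We integrate
over their initial points with the measure
\[
dm=f_0(x,v)\,\chi(|v|\le N)\,dx\,dv ,
\]
whose image under $X(t)$ has density $\rho^-(t)$.

\begin{proposition}\label{energy}
For all $\mu\in\R$ and $t\le\tau$,
\[
\int_{|X_1(t)-\mu|\le N}\big(1+|V(t)|\big)^2\,dm\le Q:=C_5N^{1-\beta}\log N ,
\]
where $C_5$ depends only on the data.
\end{proposition}

\begin{proof}
We first remove the long-range part of the potential. Let
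\[
g(z)=\frac1{|z|}-\frac1{|z|+N^3}>0 .
\]
Then $|z||\nabla g(z)|\le2g(z)$ and $|K(z)+\nabla g(z)|=(|z|+N^3)^{-2}$. Since $D$
has bounded cross-section (see (\ref{cyl}) below),
\begin{equation}\label{gint}
\int_Dg(x-y)\,dy\le C\log N,\qquad \int_D\frac{dy}{(|x-y|+N^3)^2}\le CN^{-3}.
\end{equation}
By (\ref{rhopm}), (\ref{gint}) and (\ref{K2}), the long-range part and the fast
particles together act as a bounded external force:
\[
E=-\nabla g*\rho^-+G,\qquad |G|\le C .
\]

Take the weight $\psi(x)=1/\cosh\big((x_1-\mu)/N\big)$, which exceeds $1/2$ for
$|x_1-\mu|\le N$. Its logarithm is $N^{-1}$-Lipschitz, so that
\begin{equation}\label{psi}
|\nabla\psi|\le\frac\psi N,\qquad
|\psi(x)-\psi(y)|\le\frac{|x-y|}N\big(\psi(x)+\psi(y)\big).
\end{equation}
It is enough to bound the local energy
\[
W(t)=\int\psi(X)\big(1+|V|^2\big)\,dm+\iint\psi(X)\,g(X-Y)\,dm\,dm .
\]

We may differentiate under the integral signs. Indeed, $\rho^-$ is bounded, so
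(\ref{K2}) gives
\[
\int_0^\tau\!\!\iint\psi(X)\,|X-Y|^{-2}\,dm\,dm\,dt<\infty .
\]
As $X-Y$ is Lipschitz in time, this shows that almost no pair of characteristics
collides. The same integral controls the terms containing $g$ and $\nabla g$, so
$W$ is absolutely continuous by Fubini's theorem. Using
$\frac{d}{dt}|V|^2=2V\cdot E$, we find
\[
\begin{split}
\dot W={}&\int V\cdot\nabla\psi(X)\,\big[1+|V|^2+(g*\rho^-)(X)\big]\,dm
+2\int\psi(X)\,V\cdot G\,dm\\
&-\iint\psi(X)\,\nabla g(X-Y)\cdot(V+U)\,dm\,dm .
\end{split}
\]
The first term is at most $2W$ by (\ref{2N}) and (\ref{psi}). The second is at
most $CW$. In the third we exchange the two particles: since $\nabla g$ is odd,
$\psi(X)$ may be replaced by $\frac12(\psi(X)-\psi(Y))$. By (\ref{psi}),
$|z||\nabla g|\le2g$ and $|V+U|\le4N$, this term is at most
\[
4\iint\big(\psi(X)+\psi(Y)\big)\,g(X-Y)\,dm\,dm\le8W .
\]
Hence $W(t)\le CW(0)$.

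It remains to estimate $W(0)$. By (\ref{G}) and (\ref{ass}), the $i$-th unit slab
has initial charge at most $C(1+|i|)^{-\beta}$ for every $i\in\mathbb Z$.
Therefore
\[
\int\psi\,dm\le C\sum_{|i|\le N}(1+|i|)^{-\beta}
+CN^{-\beta}\sum_{|i|>N}e^{-|i-\mu|/N}\le CN^{1-\beta}.
\]
The initial density is bounded by $C$, so $g*\rho^-(0)\le C\log N$ by
(\ref{gint}). In the kinetic term, by (\ref{G}), the velocities with
$|v|^2>(2/\lambda)\log N$ contribute at most $CN^{-1}\int_D\psi\,dx\le C$.
Altogether,
\[
W(0)\le C+C\log N\int\psi\,dm\le CN^{1-\beta}\log N .\qedhere
\]
\end{proof}

\section{The estimate of $E$: proof of Proposition \ref{field}}

Fix a slow characteristic $(X,V)$ and an interval $I=[t,t']\subset[0,\tau]$ of
length at most $\Delta=T/N$. By (\ref{rhopm}) and (\ref{K2}),
\begin{equation}\label{start}
\int_I|E(X(s),s)|\,ds\le C\Delta+\int_I\int\frac{dm\,ds}{|X(s)-Y(s)|^2},
\end{equation}
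where $dm$ refers to the slow characteristic $(Y,U)$. To the latter we attach
\[
u(s)=1+|U_1(s)-V_1(s)|,\qquad a(s)=1+|U(s)|,
\]
and we write $u=u(t)$, $a=a(t)$. By (\ref{imp}) and (\ref{reg}),
\begin{equation}\label{var}
|u(s)-u|\le2,\qquad|a(s)-a|\le1\qquad(s\in I).
\end{equation}
We also attach to it the radius
\begin{equation}\label{ell}
\ell=\frac{\varepsilon N}{u\,a^2},\qquad\text{where }\varepsilon=N^{-\beta/3}.
\end{equation}
The last integral in (\ref{start}) is at most $\cI_1+\cI_2+\cI_3$, the three terms
being its restrictions to the following sets:
\[
\begin{array}{ll}
\cI_1:& |X(s)-Y(s)|\le\ell;\\[2pt]
\cI_2:& |X(s)-Y(s)|>\ell\ \text{ and }\ |X_1(t)-Y_1(t)|\le N;\\[2pt]
\cI_3:& |X_1(t)-Y_1(t)|>N.
\end{array}
\]

\medskip\noindent
\emph{The term $\cI_1$.} By (\ref{var}), $u(s)\le3u$ and $a(s)\le2a$, so
$\ell\le12\varepsilon N/(u(s)a(s)^2)$. For fixed $s$ we change variables to
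$(y,w)=(Y(s),U(s))$. Using $f\le C_0$, (\ref{2N}) and
$\int_{|z|\le R}|z|^{-2}dz=4\pi R$, we get
\[
\cI_1\le C\varepsilon N\int_Ids\int_{|w|\le2N}
\frac{dw}{(1+|w_1-V_1(s)|)\,(1+w_2^2+w_3^2)}\le C\varepsilon\log^2N .
\]

\medskip\noindent
\emph{The term $\cI_2$.} Here we integrate first in time. Each particle
contributes at most
\[
J=\int_I\min\big\{\ell^{-2},\,|X_1(s)-Y_1(s)|^{-2}\big\}\,ds .
\]
If $u\ge6$, then $|U_1(s)-V_1(s)|\ge u-3\ge u/2$ on $I$, by (\ref{var}). So
$\xi=X_1(s)-Y_1(s)$ is a monotone function of $s$, and
\[
J\le\frac2u\int_\R\min\{\ell^{-2},\xi^{-2}\}\,d\xi=\frac8{u\ell}
=\frac{8a^2}{\varepsilon N}.
\]
If $u<6$, we use $a\le3N$ to obtain
\[
J\le\frac\Delta{\ell^2}=\frac{Tu^2a^4}{\varepsilon^2N^3}
\le\frac{Ca^2}{\varepsilon^2N}.
\]
In both cases $J\le Ca^2/(\varepsilon^2N)$. Proposition \ref{energy} with
$\mu=X_1(t)$ gives
\[
\cI_2\le\frac{CQ}{\varepsilon^2N}\le C\varepsilon\log N .
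\]

\medskip\noindent
\emph{The term $\cI_3$.} For $k\ge1$, the particles with
$kN<|X_1(t)-Y_1(t)|\le(k+1)N$ have total charge at most $2Q$, by Proposition
\ref{energy}. During $I$ their distance from $X$ changes by at most
$4N\Delta=4T\le N/2$, so it stays above $kN/2$. Hence
\[
\cI_3\le\Delta\sum_{k\ge1}\frac{8Q}{k^2N^2}\le C\Delta .
\]

Since $\Delta\le T\varepsilon$, the right side of (\ref{start}) is at most
$C\varepsilon\log^2N$. \qed

\section{Some technical proofs}

\noindent\textbf{Proof of Lemma \ref{kernel}.}
We may assume $|z|\le|z'|$. Then $|K(z)-K(z')|\le2|z|^{-2}$, and also
\[
|K(z)-K(z')|\le\frac{|z-z'|}{|z'|^3}+|z|\Big(\frac1{|z|^3}-\frac1{|z'|^3}\Big)
\le\frac{4|z-z'|}{|z|^3}.
\]
This proves (\ref{K1}). Next, let $\phi\ge0$ be non-increasing on $(0,\infty)$.
Outside the unit ball centered at $x$ we have $|x-y|\ge\max\{1,|x_1-y_1|\}$, and
therefore
\begin{equation}\label{cyl}
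\int_D\phi(|x-y|)\,dy\le4\pi\int_0^1\phi(s)s^2\,ds
+2\pi A^2\Big(\phi(1)+\int_1^\infty\phi(s)\,ds\Big).
\end{equation}
Both bounds in (\ref{K2}) follow; for the second one, split the integral over
$(0,1)$ at $s=e^{-p}$. The last assertion of the lemma follows from (\ref{K1}) and
(\ref{K2}) with $\delta=|x-x'|$. \qed

\bigskip

\noindent\textbf{Proof of Lemma \ref{flow}.}
We use Osgood's theorem (see \cite[Section 3.1]{BCD}): a differential equation has
unique local solutions if its right side is measurable in time and, locally in
space and uniformly in time, is bounded and has a modulus of continuity
proportional to $d(1+|\log d|)$. Taking $p=1+\big|\log|x-x'|\big|$ in (\ref{adm})
shows that this applies to (\ref{chF}) in $D\times\R^3$.

The magnetic force $V\wedge B=(A^2-r^2)^{-\theta}(0,V_3,-V_2)$ is orthogonal to
$V$ and to the axis, which gives (\ref{imp}). With $r^2=X_2^2+X_3^2$, direct
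differentiation gives the balance of angular momentum
\[
\frac d{dt}\bigg[X_2V_3-X_3V_2+\frac{(A^2-r^2)^{1-\theta}}{2(\theta-1)}\bigg]
=X_2F_3-X_3F_2 .
\]
Consequently, for any two times $s,t$ in the interval of existence,
\[
|V(t)|\le|V(s)|+MT,\qquad
(A^2-r(t)^2)^{1-\theta}\le(A^2-r(s)^2)^{1-\theta}+C\big(|V(s)|+M\big).
\]
For $s=0$ and $x\in D_0$ this is (\ref{conf}). It also shows that a solution
starting at any time stays in a compact subset of $D\times\R^3$, both forward and
backward in time. So solutions extend to $[0,T]$, and by uniqueness they define
homeomorphisms of $D\times\R^3$.

Finally, mollify $F$ in $x$. The vector field in phase space is then smooth in
$(x,v)$ and divergence free, so its flow preserves Lebesgue measure by Liouville's
theorem. These flows obey the bounds just displayed. By Ascoli's theorem and
uniqueness they converge locally uniformly, together with their inverses, to the
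flow of $F$. Hence the latter preserves Lebesgue measure too. \qed

\end{document}
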